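\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lin}{u_{\mathrm{lin}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The low regularity threshold for semi-linear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge4$ and $0\le\gamma<\frac{n-3}{2(n-1)}$ we find the power $p_*$ which separates local well-posedness in $H^\gamma$ from ill-posedness for the class of semi-linear wave systems with a non-linearity of order $p$. This enlarges the range obtained by Tao, and shows that the range he conjectured is too large when $\gamma$ is small. The gain comes from the regularity of the solution along light rays.
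\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge4$ and $p>1$. This paper is about the Cauchy problem
\begin{equation}\label{nlw}
\Box u=F(u),\qquad u(0)=u_0\in H^\gamma(\R^n),\qquad \partial_tu(0)=u_1\in H^{\gamma-1}(\R^n)
\end{equation}
for scalar or vector valued $u$. Here $\Box=-\partial_t^2+\Delta$, and $F$ is any function with
\begin{equation}\label{F}
F(0)=0,\qquad |F(u)-F(v)|\lesssim|u-v|(|u|^{p-1}+|v|^{p-1}).
\end{equation}
Following \cite{tao}, we call \eqref{nlw} locally well-posed in $H^\gamma$ when all data give rise, on some interval $[0,T]$, to a weak solution which depends continuously on the data and is unique in $C([0,T];H^\gamma)\cap Y$ for an auxiliary Banach space $Y$.

For $\gamma\ge\gamma_0=\frac{n-3}{2(n-1)}$ the admissible powers were determined by Kapitanski \cite{kap}, Lindblad and Sogge \cite{ls}, and Keel and Tao \cite{kt}. Below $\gamma_0$ the following is known.

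\begin{proposition}[\cite{ls,tao}]\label{known}
Let $0\le\gamma<\gamma_0$. Local well-posedness for all $F$ obeying \eqref{F} requires the concentration condition
\begin{equation}\label{conc}
p(n+1-4\gamma)\le n+5-4\gamma.
\end{equation}
It holds if \eqref{conc} and
\begin{equation}\label{taocond}
p(n-4\gamma)\le n+3-2\gamma
\end{equation}
are satisfied and are not both equalities.
\end{proposition}

Tao \cite{tao} conjectured that \eqref{taocond} can be dropped, except perhaps at one endpoint. The sharp range below $\gamma_0$ is still described as unknown in \cite{kks}, and we know of no improvement on Proposition \ref{known}. It turns out that the threshold is
\[
p_*=\min\Big\{\frac{n+5-4\gamma}{n+1-4\gamma},\ \frac{n+3}{n-4\gamma},\ \frac{2n+5-4\gamma}{2n-1-8\gamma}\Big\}.
\]

\begin{theorem}\label{main}
Let $n\ge4$ and $0\le\gamma<\gamma_0$. If $1<p<p_*$, then \eqref{nlw} is locally well-posed in $H^\gamma$ for every $F$ obeying \eqref{F}. If $p>p_*$, then it is ill-posed for some such $F$.
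\end{theorem}

The negative half follows from Proposition \ref{known} and part (i) of the next result. Part (ii) shows that a contraction in $H^\gamma$ cannot go beyond \eqref{taocond}.

\begin{theorem}\label{ill}
Let $n\ge4$ and $0\le\gamma<\gamma_0$, and suppose that \eqref{conc} holds and \eqref{taocond} fails. There is a vector valued $F$ obeying \eqref{F} with the following properties.
\begin{itemize}
\item[(i)] If $p>p_*$, then for a residual set of data \eqref{nlw} has no weak solution in $C([0,T];H^\gamma)$, for any $T>0$.
\item[(ii)] If $p<p_*$, then the solution map into $C([0,T];H^\gamma)$ is not Lipschitz on any neighbourhood of zero.
\end{itemize}
\end{theorem}

Take $n=4$ for comparison. Condition \eqref{taocond} reads $p\le\frac{7-2\gamma}{4-4\gamma}$, and is replaced by $p<\frac7{4-4\gamma}$. The concentration line is now reached for $\gamma\ge\frac{3-2\sqrt2}4\approx0.043$, rather than for $\gamma\ge\frac{7-\sqrt{41}}8\approx0.075$, and it is not the threshold for smaller $\gamma$. The third term in $p_*$ matters only when $n\ge8$. In every dimension $n\ge 4$ the range $p\le\frac{n+3}n$ of \cite{ls} for $L^2$ data is exactly sharp.

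Two questions are left open. We prove nothing new on the curve $p=p_*$ itself. Also, our counterexamples are systems, so a particular scalar equation such as $\Box u=|u|^p$ may be well-posed beyond $p_*$.

To explain the exponents, put
\[
\alpha=p-1,\qquad s_0=\alpha\Big(\frac n2-2\gamma\Big)-\frac32.
\]
Then \eqref{taocond} says that $s_0\le\gamma$, and
\begin{equation}\label{three}
p<p_*\iff s_0<\min\Big\{\frac{1-\alpha}2,\ 2\gamma,\ \gamma+\frac\alpha4\Big\}.
\end{equation}
A beam of frequency $K^2$ can stay in a tube of radius $1/K$ for unit time. A source of size $|u|^p$ on this tube can emit a wave of frequency $K$ and $H^\gamma$ norm $K^{s_0-\gamma}$, which accounts for \eqref{taocond}. To do so, however, it has to oscillate along the tube at frequency $K$. Waves of frequency $N$ and angular spread $\theta$ oscillate along their ray only at the rate $N\theta^2$, and they fan out to width $\theta$. With $N=K/\theta^2$ the emitted wave therefore has norm
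\begin{equation}\label{emit}
K^{s_0-\gamma}(K^2/N)^\gamma(K\theta)^{-\alpha/2},\qquad K^{-1}\le\theta\le K^{-1/2}.
\end{equation}
The two extreme values of $\theta$ give the two new conditions in \eqref{three}.

For the positive result we show that nothing worse can happen. On each cube of side $1/K$ we take a finite difference of $F(u)$ along the null direction which best fits $u$. This difference is large only where waves with distinct directions meet, and a bilinear estimate limits how often they do. The resulting bound is not Lipschitz. We therefore run the iteration in a weaker space, which measures only the size of $u$ on cubes.

The two-scale spaces, their Strichartz estimates, and the suggestion that null regularity should help are all due to Tao \cite{tao}. We also borrow the angular Whitney decomposition and parabolic rescaling of \cite{tvv}, its use for weighted $L^2$ bounds as in \cite{erd}, the sector Strichartz estimates of \cite{klt}, and the variation norms of \cite{kot}. Discarding the best direction on each cube is in the spirit of \cite{bg}.

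Section 2 fixes notation, and Section 3 contains the estimates for free waves. The non-linearity is estimated in Section 4. Well-posedness is proved in Section 5, and Theorem \ref{ill} in Section 6.

\section{Notation and preliminaries}

Until Section 6 we assume that $0<\gamma<\gamma_0$, $p<p_*$ and $s_0>\gamma$; the other cases with $p<p_*$ are in Proposition \ref{known}. By \eqref{three} we can fix $\sigma>s_0-\gamma$ so close to $s_0-\gamma$ that, with $s=\gamma+\sigma$,
\begin{gather}
0<\sigma<\gamma,\qquad 4\sigma<\alpha,\qquad 2s<1-\alpha,\label{e1}\\
1+2\gamma p+2\sigma\le\tfrac{n-1}2\alpha.\label{e2}
\end{gather}
Indeed, \eqref{e2} is the same as $4s\le2s_0+1-\alpha$. We set
\[
\delta=s-s_0,\quad \kappa=4\sigma,\quad \frac1q=\frac12-\sigma,\quad \mu=\frac1q-\gamma p,\quad d=\frac\kappa\alpha,\quad \nu=\frac{n-3}2-d.
\]
From \eqref{e1} we have $p<2$, $\delta>0$, $\mu>0$, $\kappa<\min(2s,1-2s)$, $2<q\le2p$, $s<1/q$ and $d<1$. Since $s_0>0$ we have $n\alpha>3$. Hence $d<\frac13$ if $n=4$, while $s>\frac14$ forces $\alpha<\frac12$ and $n\ge7$. Thus
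\begin{equation}\label{nu}
\nu>0,\qquad\text{and}\qquad \nu\ge1\ \text{ if } s>\tfrac14.
\end{equation}

When a large frequency $K$ (or $N$) has been fixed, $A\la B$ means that $A\le C_\eps K^\eps B$ for every $\eps>0$. We write $\langle x\rangle=1+|x|$ and $D=-i\nabla$. The \emph{spectrum} of a function is the support of its Fourier transform. The Littlewood--Paley projections are $P_N$, $N=1,2,4,\dots$, where $P_1$ contains all the low frequencies. We write $\Box^{-1}G$ for the solution of $\Box w=G$ with zero data.

The two-scale norms of \cite{tao} are
\[
\|f\|_{X^r_K}=\Big(\sum_Q\|f\|_{L^2(Q)}^r\Big)^{1/r},
\]
where $Q$ runs over the lattice cubes of side $1/K$. They decrease as $r$ increases. If $r\ge2$ and $f$ has spectrum in $|\xi|\lesssim N\le K$, then the inequalities of H\"older and Bernstein give
\begin{equation}\label{bern}
\|f\|_{X^r_K}\lesssim K^{-n(\frac12-\frac1r)}\|f\|_r\lesssim(N/K)^{n(\frac12-\frac1r)}\|f\|_{X^r_N}.
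\end{equation}
For $0\le a\le\frac12$ let $\frac1{r(a)}=\frac12-\frac{2a}{n-1}$. The Strichartz estimates \cite{kt} state that for $f$ with spectrum in $|\xi|\sim N$,
\begin{equation}\label{str}
\|e^{-it|D|}f\|_{L^{1/a}_tL^{r(a)}_x}\lesssim N^{a\frac{n+1}{n-1}}\|f\|_2.
\end{equation}

By a \emph{phase} $h$ with cone $\Gamma$ we mean either $h=|\xi|$ and $\Gamma=\R^n\setminus0$, or
\[
h=h_\beta=\beta^{-2}\big((\xi_1^2+\beta^2|\xi'|^2)^{1/2}-\xi_1\big),\qquad\Gamma=\{|\xi'|\le C_0\xi_1\},
\]
where $0<\beta\le1$. The constant $C_0$ may be enlarged finitely often. A phase is convex on $\R^n$ and homogeneous of degree one. Uniformly in $\beta$, it is smooth on $\Gamma$, its Hessian has $n-1$ eigenvalues of size $|\xi|^{-1}$, and
\begin{equation}\label{geom}
|\nabla h(\xi)-\nabla h(\omega)|\sim\angle(\xi,\omega),\qquad h(\xi)-\xi\cdot\nabla h(\omega)\sim|\xi|\angle(\xi,\omega)^2
\end{equation}
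for $\xi,\omega\in\Gamma$. We put $W(t)=e^{-ith(D)}$, and say that $f$ has \emph{frequency} $\lambda$ if its spectrum lies in $\Gamma\cap\{|\xi|\sim\lambda\}$. The substitution
\begin{equation}\label{resc}
(\tilde t,\tilde x_1,\tilde x')=(K\beta^2t,\ K(x_1-t),\ K\beta x')
\end{equation}
turns a wave $e^{-it|D|}f$ of frequency $N$, with directions within $O(\beta)$ of $e_1$, into a wave of frequency $N/K$ for the phase $h_\beta$.

For small dyadic $\beta$ we fix nested partitions of the sphere into \emph{cells} $\tau$ of diameter at most $\beta$, whose $\beta$-neighbourhoods $\tau^*$ have bounded overlap. Radial projections of dyadic cubes will do. Subscripts $\tau$, $\tau^*$ denote the sharp Fourier projections to the corresponding sectors.

A \emph{step wave} is a finite sum $U=\sum_I1_I(t)W(t)f_I$ over disjoint intervals $I$, its \emph{steps}. We put $[U]_a=(\sum_I\|f_I\|_2^a)^{1/a}$. Any $L^a_t$ estimate for free waves extends to step waves, with $[U]_a$ in place of $\|f\|_2$. For continuous $f:[0,T]\to L^2$, let $\|f\|_{V^q}$ be the sum of $\sup_t\|f(t)\|_2$ and the supremum of $(\sum_k\|f(t_{k+1})-f(t_k)\|_2^q)^{1/q}$ over increasing sequences.

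\begin{lemma}[cf.\ \cite{kot}]\label{steps}
If $\|f\|_{V^q}\le1$, then $W(t)f(t)=\sum_{j\ge0}U_j$, where $U_j$ is a step wave with $O(2^j)$ steps, each of norm $O(2^{-j/q})$. In particular $[U_j]_q\lesssim1$. The spectrum is not enlarged.
\end{lemma}

\begin{proof}
Let $f_j$ be the step function which is reset to $f(t)$ whenever $f$ has moved a distance $2^{-j/q}$ since the last reset. There are at most $2^j$ resets. Take $U_j=W(t)(f_j-f_{j-1})$, with $f_{-1}=0$.
\end{proof}

\begin{lemma}\label{greedy}
Let $E$ be a finite set and $b>0$. For each dyadic $\rho\ge1$ let $\mathcal F_\rho$ be a family of sets, with $\mathcal F_1$ covering $E$. Then $E$ can be partitioned into sets $E_{R,m}$, indexed by dyadic $R,m$ with $R^b\le2m\le2\#E$, as follows. Each $E_{R,m}$ is a disjoint union of \emph{clusters}, a cluster having between $m$ and $2m$ points and lying in a member of $\mathcal F_R$. Moreover
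\[
\#(E_{R,m}\cap S)\le2m(\rho/R)^b\qquad\text{for all }\rho\text{ and }S\in\mathcal F_\rho.
\]
\end{lemma}

\begin{proof}
Choose $R$ and $S\in\mathcal F_R$ to maximize $R^{-b}\#(E\cap S)$, remove the cluster $E\cap S$, and repeat. Sort the clusters by $R$ and by dyadic size. When the first cluster of $E_{R,m}$ was removed, all of $E_{R,m}$ was still present, so the inequality follows from maximality.
\end{proof}

Finally we quote the bilinear restriction theorem for the cone, which originates with Wolff \cite{wolff}. The mixed norm version is due to Lee and Vargas \cite{lv}. The form below also follows from \eqref{resc} and \cite[Theorem 1.2]{candy}, applied to $h_\beta$ after the spectra are cut into small balls.

\begin{proposition}\label{lv}
Let $1<a,b\le2$ and $\frac1a+\frac{n+1}{2b}<\frac{n+1}2$. If $f,f'$ have frequency $1$, and their spectra lie in sectors of angle $O(\beta)$ at angular distance $\sim\beta$, then
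\[
\|e^{-it|D|}f\;e^{-it|D|}f'\|_{L^a_tL^b_x}\lesssim\beta^{(n-1)(1-\frac1b)-\frac2a}\|f\|_2\|f'\|_2.
\]
\end{proposition}

\section{Two-scale estimates}

In this section $\lambda\gtrsim1$, and $\chi$ is a bump function supported in $\Gamma\cap\{|\xi|\sim1\}$. We begin with a decay estimate for sparse sets.

\begin{lemma}\label{decay}
Let $\rho=1+|t|/\lambda$. Let $E,E'$ be unions of unit lattice cubes, each having at most $m$ cubes which meet any given ball of radius $\rho$. Then
\[
\|1_EW(t)\chi(D/\lambda)1_{E'}\|_{L^2\to L^2}\lesssim m\rho^{-\frac{n-1}2}.
\]
\end{lemma}

\begin{proof}
Replace $1_E$ by a majorant $w_E$, which is a sum over the cubes of $E$ of translates of one non-negative Schwartz function with spectrum in the unit ball. Do the same for $E'$. Split the multiplier smoothly into pieces of bounded diameter. The resulting operators are almost orthogonal, so it is enough to treat one piece, located near $\xi_0$ say. There $h$ is an affine function plus $\lambda^{-1}\tilde h$, where $\tilde h$ is bounded in $C^\infty$ and its Hessian has $n-1$ eigenvalues of size one. By stationary phase the kernel is $O(\rho^{-\frac{n-1}2}\langle(x-t\nabla h(\xi_0))/\rho\rangle^{-2n})$. Now apply Schur's test.
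\end{proof}

For single cubes this is an $X^1_1\to X^\infty_1$ decay estimate. The abstract Strichartz theorem \cite[Theorem 10.1]{kt} and a dilation then give
\begin{equation}\label{two}
\|W(t)f\|_{L^{1/a}_tX^{r(a)}_K}\lesssim(N/K^2)^a\|f\|_2,\qquad 0\le a\le\tfrac12,
\end{equation}
for $f$ of frequency $N\gtrsim K>0$. For $h=|\xi|$ this is the two-scale Strichartz estimate of \cite{tao}.

The next lemma says that, on a sparse set, different time intervals see almost orthogonal parts of a wave.

\begin{lemma}\label{local}
Let $g\gtrsim1$. Suppose that each time slice of $E\subset\R^{1+n}$ is a union of unit lattice cubes, of which $\la g^{\frac{n-1}2}(\varrho/g)^d$ meet any ball of radius $\varrho\ge1$. Let $\chi(D/\lambda)f=f$ and $\rho\ge1$, and partition $\R$ into intervals $I$ of length $\rho g\lambda$. Then there are $f_I$ with spectrum in the support of $\chi(\cdot/\lambda)$ such that $\sum_I\|f_I\|_2^2\lesssim\|f\|_2^2$ and
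\[
\Big\|W(t)f-\sum_I1_I(t)W(t)f_I\Big\|_{L^2(E)}^2\la\rho^{-\nu}g\lambda\|f\|_2^2.
\]
In particular, $\|W(t)f\|_{L^2(E)}^2\la g\lambda\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $\cT f=1_EW(t)\chi(D/\lambda)f$. By Lemma \ref{decay}, the operator-valued kernel of $\cT\cT^*$ has norm $\la(|t-t'|/g\lambda)^{-1-\nu}$ when $|t-t'|\ge\rho g\lambda$. We use this for non-adjacent intervals, and Cauchy--Schwarz for the others, to get
\[
\|\cT^*G\|_2^2\le3\sum_I\|\cT^*(1_IG)\|_2^2+\eta\|G\|_2^2,\qquad\eta\la\rho^{-\nu}g\lambda.
\]
Thus $\langle f,\cT^*G\rangle$ is a functional of norm $O(\|f\|_2)$ of the vector $((\cT^*(1_IG))_I,\eta^{1/2}G)$. By the Riesz representation theorem, $\cT f=\sum_I1_I\cT f_I'+\eta^{1/2}G'$ with $\sum_I\|f_I'\|_2^2+\|G'\|_2^2\lesssim\|f\|_2^2$. Put $f_I=\chi(D/\lambda)f_I'$. For the last claim take $\rho=1$.
\end{proof}

We now bound the time which two waves with different directions spend within distance $R$ of each other.

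\begin{lemma}\label{bil}
Let $R\ge1$. Let $f_0$ have frequency $\lambda_0\gtrsim1$ and spectrum in a cube of side $1/R$, and let $\omega$ be a point of this spectrum. Let $f$ have frequency $\lambda$, and let $|\mathfrak m(\xi)|\lesssim\min(1,\lambda^{1/2}\angle(\xi,\omega))$. Then
\[
\iiint\frac{|W(t)f_0(y)|^2\,|W(t)\mathfrak m(D)f(x)|^2}{\langle(x-y)/R\rangle^{2n}}\,dx\,dy\,dt\lesssim R\lambda^{1/2}\log^2(2+R\lambda_0)\|f_0\|_2^2\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $\theta_0=C/(R\lambda_0)$ with $C$ large. Split $f$ into the part with $\angle(\xi,\omega)\le\theta_0$ and dyadic parts with $\angle(\xi,\omega)\sim\theta\ge\theta_0$. On the part at angle $\theta$ we have $|\mathfrak m|^2\lesssim\lambda^{1/2}\theta$. So it is enough to bound the integral for this part, without $\mathfrak m$, by $R\theta^{-1}\|f_0\|_2^2\|f\|_2^2$.

For the first part, apply \eqref{two} to $f_0$ with $a=\frac12$ and $K=1/R$. This gives the constant $R^2\lambda_0\sim R/\theta_0$.

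For the other parts, \eqref{geom} and a finite subdivision let us assume that there is a unit vector $e$ with $e\cdot(\nabla h(\xi)-\nabla h(\eta))\gtrsim\theta$ for $\xi$, $\eta$ in the spectra of $f$, $f_0$. On each line in the direction $(e,-e)$, the function $h(\xi)+h(\eta)$ is convex and has derivative $\gtrsim\theta$ on the product of the spectra. It is therefore injective there. A change of variables and Plancherel's theorem give, for every $b\in\R$,
\[
\int_\R\int_{e\cdot(x-y)=b}|W(t)f_0(y)|^2|W(t)f(x)|^2\lesssim\theta^{-1}\|f_0\|_2^2\|f\|_2^2.
\]
Multiply by $\langle b/R\rangle^{-2n}$ and integrate in $b$.
\end{proof}

The last two lemmas concern $h=|\xi|$, and $\la$ refers to $N$. A \emph{plate} of radius $\rho$ is a $1\times\rho\times\dots\times\rho$ box of any orientation. We put $d_1=\frac{(n-3)(n+1)}{n-1}$.

\begin{lemma}\label{refined}
For $0\le t\le N$ let $G(t)$ be supported on at most $M\le N^C$ unit lattice cubes $Q$. Suppose that $O(m(\rho/R)^{d_1})$ of them meet any plate of radius $\rho$, for $1\le\rho\le N^{1/2}$. Then, with $g=R^{3-n}m(M/m)^{\frac2{n+1}}$,
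\[
\Big\|\int_0^Ne^{\pm it|D|}\chi(D)G(t)\,dt\Big\|_2^2\la g\int_0^N\sum_Q\|G(t)\|_{L^1(Q)}^2\,dt.
\]
\end{lemma}

\begin{proof}
Let $w_t=\sum_Q\langle x-x_Q\rangle^{-10n}$, summed over the cubes present at time $t$. By duality and Bernstein's inequality, it suffices to show that $\int_0^N\!\int w_t|\phi|^2\la g$ for $\phi=e^{-it|D|}f$, where $f$ has frequency $1$ and norm $1$. We may assume that the spectrum lies in a narrow sector.

The Whitney decomposition writes $|\phi|^2=\sum_\rho\sum_{\tau,\tau'}\phi_\tau\overline{\phi_{\tau'}}$. Here $\rho\le N^{1/2}$ is dyadic, and $\tau,\tau'$ are cells of size $1/\rho$ at distance $O(1/\rho)$. The distance is $\sim1/\rho$ except possibly for the last value of $\rho$.

The product $\phi_\tau\overline{\phi_{\tau'}}$ has spectrum in a box dual to a plate of radius $\rho$. So we may replace $w_t$ by its convolution with a kernel adapted to that plate. This convolution has $L^1$ norm $O(M)$ and $L^\infty$ norm $O(\rho^{1-n}m_\rho)$, where $m_\rho=\min(M,m(\rho/R)^{d_1})$. We apply H\"older's inequality and Proposition \ref{lv}, with $(a,b)$ close to $(1,\frac{n+1}{n-1})$. The pair $\tau,\tau'$ then contributes
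\[
\la\rho^{3-n}m_\rho^{\frac{n-1}{n+1}}M^{\frac2{n+1}}\|f_\tau\|_2\|f_{\tau'}\|_2\le g\|f_\tau\|_2\|f_{\tau'}\|_2.
\]
For the last value of $\rho$, conservation of the $L^2$ norm gives the constant $N\rho^{1-n}m_\rho\sim\rho^{3-n}m_\rho$, which is no larger. Now sum over the pairs and over $\rho$.
\end{proof}

\begin{lemma}\label{far}
Let $N\ge K\ge1$ and $0<\ell\le1$. Suppose that $|t-t'|\sim\ell$ for all $t'$ in an interval $I$. Then
\[
\Big\|\int_Ie^{\pm i(t-t')|D|}P_NG(t')\,dt'\Big\|_{X^\infty_K}^2\la N^{n-1}(K\ell)^{3-n}\|G\|_{L^2(I;L^1)}^2\qquad(N\ge2).
\]
\end{lemma}

\begin{proof}
By duality we must show that
\[
\int_{|t|\sim\ell}\|e^{it|D|}P_Nf\|_\infty^2\,dt\la N^{n-1}(K\ell)^{3-n}
\]
when $\|f\|_2=1$ and $f$ is supported in a cube of side $1/K$. If $f'$ has frequency $N$ and spectrum in a sector of angle $\beta$, then \eqref{str} with $a=\frac12$ and Bernstein's inequality give
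\begin{equation}\label{sector}
\|e^{it|D|}f'\|_{L^2_tL^\infty_x}^2\lesssim N^{n-1}\beta^{n-3}\|f'\|_2^2.
\end{equation}
With $\beta\sim1$ this settles the case $K\ell\le N^\eps$. Assume now that $K\ell>N^\eps$.

If $N\le K^2\ell$, we use the standard bound $N^{\frac{n+1}2}\ell^{-\frac{n-1}2}\langle N(|x|-|t|)\rangle^{-n}$ for the kernel. By Cauchy--Schwarz, $\|e^{it|D|}P_Nf\|_\infty^2\lesssim N^n(K\ell)^{1-n}$, which is enough.

If $N>K^2\ell$, we split $P_N$ smoothly into sectors of angle $\beta=N^\eps/(K\ell)$. We have $N\ell\beta^2\ge N^{2\eps}$. So the kernel for the sector with direction $\omega$ is $O(N^{-10n})$ unless $|x+t\omega|\lesssim\ell\beta$. As $1/K\le\ell\beta$, only $O(1)$ sectors contribute more than this error at a given point $(t,x)$. Hence we may sum \eqref{sector} over the sectors.
\end{proof}

\section{Estimates on the non-linearity}

Time is now restricted to $[0,T]$, where $T\le1$. Let $\vartheta=\frac{4\sigma}{n-3}$, and define $r$ and the space $Y$ by
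\[
\frac12-\frac1r=\frac{2(\gamma-\sigma)}{n-1}+\frac\vartheta2,\qquad
\|u\|_Y=\sup_{K\ge1}\frac{K^{2\gamma}}{\log(2K)}\|u\|_{L^{1/\gamma}_tX^r_K},
\]
with $K$ dyadic. Note that $r\ge r(\gamma)$, so that $n(\frac12-\frac1r)>2\gamma$. We claim that
\begin{equation}\label{budget}
\frac{2(1-\vartheta)}{n+1}+\vartheta+p\Big(1-\frac2r\Big)\le\alpha.
\end{equation}
If we insert the lower bound \eqref{e2} for $\alpha$, this reduces to $2\sigma(2+p(n+1))\le n-3$. As $p<2$, it suffices to have $4\sigma(n+p)\le n-3$. This follows from \eqref{e2}, since $\gamma>\sigma$ and $\alpha<1-4\sigma$. In particular $r<2p$.

Our first estimate uses nothing but the size of the source.

\begin{proposition}\label{size}
If $|G|\le f^p$, then $\|\Box^{-1}G\|_Y\lesssim T^\mu\|f\|_Y^p$.
\end{proposition}

\begin{proof}
Let $\|f\|_Y=1$. By \eqref{bern} it suffices to show that
\begin{equation}\label{goal1}
\|P_N\Box^{-1}G\|_{L^{1/\gamma}_tX^r_K}\la T^\mu N^{-\delta}K^{-2\gamma}\qquad(N\ge K).
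\end{equation}
Let $Q$ denote the cubes of side $1/N$, and put $\cN(t)=\sup_{K'\le N}K'^{2\gamma}\|f(t)\|_{X^r_{K'}}$. Then $\|\cN\|_{L^{1/\gamma}}\la1$. The inequalities of Bernstein and H\"older give
\begin{equation}\label{triv}
\|P_NG\|_2^2\lesssim N^n\sum_Q\|G\|_{L^1(Q)}^2,\qquad\|G\|_{L^1(Q)}^2\le N^{n(\alpha-1)}\|f\|_{L^2(Q)}^{2p}.
\end{equation}
Since $2p>r$, this and the energy estimate dispose of $N=1$. They also dispose of the cubes with $\|f(t)\|_{L^2(Q)}\le N^{-C}\cN(t)$, if $C$ is large.

At each time we sort the other cubes, of which there are $N^{O(1)}$, by the condition $\|f(t)\|_{L^2(Q)}^2\sim a\cN(t)^2$ with $a$ dyadic. To each class we apply Lemma \ref{greedy} with exponent $d_1$. The family $\mathcal F_\rho$ consists of the sets of cubes meeting a plate of radius $\rho\le N^{1/2}$, lengths being measured in units of $1/N$. Finally we sort by the dyadic number $M$ of cubes in the class.

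This splits $G$ into $O(\log^4N)$ pieces, and we may assume that $G$ is one of them, with parameters $a,R,m,M$. We have $m\lesssim R^{n-1}$. The support of $G(t)$ is covered by $O(M/m)$ cubes of side $R/N$, so by H\"older's inequality
\begin{equation}\label{Ma}
Ma\lesssim(M/m)^{1-\frac2r}(R/N)^{4\gamma}.
\end{equation}

Decompose $\{t'<t\}$ into Whitney squares $I\times I'$, where $I,I'$ are dyadic intervals of length $\ell\lesssim T$ at distance $\sim\ell$. Consider
\[
v(t)=\int_Ie^{\pm i(t-t')|D|}P_NG(t')\,dt',\qquad\Xi=N^{n\alpha-1}a^p\int_I\cN^{2p}.
\]
Let $b=\frac{\gamma-\sigma}{1-\vartheta}$; since $2s<1$ we have $b\le\frac12$. Lemma \ref{refined} (dilated by $N$), \eqref{triv} and \eqref{two} give the first of the bounds
\[
\|v\|_{L^{1/b}_tX^{r(b)}_K}^2\la(N/K^2)^{2b}gM\,\Xi,\qquad\|v\|_{L^\infty(I';X^\infty_K)}^2\la(K\ell)^{3-n}M^2\,\Xi,
\]
and Lemma \ref{far} gives the second. We take their geometric mean with weights $1-\vartheta$ and $\vartheta$. By \eqref{Ma} and \eqref{budget},
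\[
g^{1-\vartheta}M^{1+\vartheta}a^p\lesssim N^{-4\gamma p}R^{(3-n)(1-\vartheta)+4\gamma p}m^{1-\alpha}\lesssim N^{-4\gamma p}R^{2+4\sigma+4\gamma p-(n-1)\alpha}.
\]
The last power of $R$ is at most $1$ by \eqref{e2}. Hence
\[
\|v\|_{L^{1/(\gamma-\sigma)}(I';X^r_K)}\la N^{1-\delta}K^{-2\gamma}\ell^{-2\sigma}\|\cN\|_{L^{2p}(I)}^p.
\]
H\"older's inequality in time on both sides gives
\[
\|v\|_{L^{1/\gamma}(I';X^r_K)}\la N^{1-\delta}K^{-2\gamma}\ell^\mu\|\cN\|_{L^{1/\gamma}(I)}^p.
\]
Raise this to the power $1/\gamma$ and sum over the squares of side $\ell$. Then sum the resulting norms over $\ell$. Duhamel's formula carries a factor $N^{-1}$, so we obtain \eqref{goal1}.
\end{proof}

The next proposition is the main step. It is stated in units in which the test wave has frequency $1$, and $\la$ refers to $K$. We regard $F$ as a map between real vector spaces.

\begin{proposition}\label{trans}
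Let $h$ be a phase and $1\lesssim\Lambda\le K$. Let $U=(U',U'')$ be a sum of $O(\log^2K)$ step waves supported in $0\le t\le\Lambda$. Assume that each of them has at most $K^C$ steps, a frequency $\lambda$ with $1\lesssim\lambda\le K^C$, and $[\,\cdot\,]_q\le\lambda^{-\gamma}$. Let $\phi$ be a step wave of frequency $1$, supported in $0\le t\le\Lambda$, with $[\phi]_{q'}\le1$. Suppose either that $\Lambda\sim1$, or that the angle between the spectra of $\phi$ and $U''$ is at least $4c_0\gtrsim1$. Then
\[
\Big|\iint H\cdot\bar\phi\Big|\la\Lambda^\mu,\qquad\text{where }H=F(\re(U'+U''))-F(\re U').
\]
\end{proposition}

\begin{proof}
Let $\ell\sim K^\eps$ be an even integer; powers of $\ell$ will be absorbed into $\la$. Write $\phi=\sum_I1_I\phi_I$, where $\phi_I=W(t)f_I$.

\emph{Step 1: the ends of the steps.} By \eqref{two} we have $\|U\|_{L^{1/\gamma}_tX^{r(\gamma)}_1}\la1$. As $r(\gamma)\le2p$, the function $\cN(t)=\|U(t)\|_{X^{2p}_1}^p$ satisfies $\|\cN\|_q\la\Lambda^\mu$. Also $\int|H||\phi_I|\,dx\lesssim\cN(t)\|f_I\|_2$. Suppose that to each $I$ we attach a set of times $I^\flat$ of measure $O(\ell)$, and that these sets have bounded overlap. Then
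\begin{equation}\label{ends}
\sum_I\int_{I^\flat}\!\int|H||\phi_I|\la\sum_I\|f_I\|_2\|\cN\|_{L^q(I^\flat)}\la\Lambda^\mu.
\end{equation}
This proves the case $\Lambda\sim1$.

In the other case, take a partition of unity $\sum_{z\in\Z^{1+n}}\psi_z=1$ by translates of a real Schwartz function whose spectrum is a sufficiently small ball. Call $z=(k,x)$ \emph{interior} to $I$ if $[k-3\ell,k+3\ell]\subset I$. By \eqref{ends}, we may replace $1_I$ by the sum of $\psi_z$ over the points interior to $I$.

\emph{Step 2: differences along a ray.} For each $\omega\in\Gamma$ we define an operator $\Delta_\omega$. If $\omega$ is within angle $c_0$ of the spectrum of $\phi$, we put $\Delta_\omega U=U''$. Otherwise we put
\[
\Delta_\omega U=U(\cdot+\zeta)-U,\qquad\zeta=C^{-1}(1,\nabla h(\omega)),
\]
with $C$ a large constant. Consider a free wave of frequency $\lambda$ whose second component has spectrum at angle at least $3c_0$ from that of $\phi$. By \eqref{geom}, $\Delta_\omega$ acts on it in both cases as a multiplier of size $O(\min(1,\lambda^{1/2}\angle(\xi,\omega)))$.

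Let $z^*$ and $z^{**}$ be the spacetime cubes with centre $z$ and sides $\ell$ and $2\ell$. Put
\[
\cA(z)=\|U\|_{L^2(z^{**})}^2,\qquad\cB(z)=\inf_\omega\|\Delta_\omega U\|_{L^2(z^*)}^2\lesssim\cA(z).
\]
We claim that if $z$ is interior to $I$, then up to a negligible error
\begin{equation}\label{cube}
\Big|\iint H\psi_z\bar\phi_I\Big|\la\cA(z)^{\alpha/2}\cB(z)^{1/2}\|\phi\|_{L^2(z^*)}.
\end{equation}
For $\omega$ of the first kind we use $|H|\lesssim|U|^\alpha|U''|$. For $\omega$ of the second kind, \eqref{geom} shows that $1\lesssim|\zeta\cdot\Xi|\le1$ for all $\Xi$ in the spacetime spectrum of $\psi_z\phi_I$. Dividing by $1-e^{-i\zeta\cdot\Xi}$, we get $\psi_z\phi_I=\Psi-\Psi(\cdot-\zeta)$, where $\Psi$ is the convolution of $\psi_z\phi_I$ with a function bounded in Schwartz space. The integral is then $\iint(H-H(\cdot+\zeta))\bar\Psi$, and \eqref{F} gives
\[
|H-H(\cdot+\zeta)|\lesssim(|U|+|U(\cdot+\zeta)|)^\alpha|\Delta_\omega U|.
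\]
In both cases the inequalities of H\"older and Bernstein on $z^*$ give \eqref{cube}. The tails are $O(K^{-C}\|\langle\cdot-z\rangle^{-2n}H\|_1\|\langle\cdot-z\rangle^{-2n}\phi_I\|_2)$ for every $C$, uniformly in $\omega$. Their sum over $z$ is $O(K^{-10})$ by Cauchy--Schwarz.

\emph{Step 3: pigeonholing.} The sums of $\cA(z)$ and of $\|\phi\|_{L^2(z^*)}^2$ over $z$ are $\la\Lambda$. Since $\cB\lesssim\cA\la1$, we may discard the points with $\cB(z)\le K^{-C}$, and $K^{O(1)}$ points remain. Sort them by the dyadic sizes of $\cA$ and $\cB$. Apply Lemma \ref{greedy} on each time slice, with balls of radius $\rho$ and exponent $d$. Then sort the slices by their number of points.

It is now enough to sum \eqref{cube} over a set $E\subset\Z^{1+n}$ of the following kind.
\begin{itemize}
\item $E$ has $\Theta\lesssim\Lambda$ non-empty time slices, each with $\sim M$ points.
\item On $E$ we have $\cA\sim A/M$ and $\cB\sim B/M$.
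\item Each slice is a union of clusters of $\sim m$ points, each lying in a ball of radius $R$. A slice has $O(m(\rho/R)^d)$ points in any ball of radius $\rho\ge1$.
\end{itemize}
Define $g\gtrsim1$ by $g^{\frac{n-1}2-d}=mR^{-d}$. Lemma \ref{local} applies to $E^*=\bigcup_{z\in E}z^{**}$, and gives $\|\phi\|_{L^2(E^*)}^2\la g$. By Cauchy--Schwarz it remains to prove that
\begin{equation}\label{goal2}
gM^{-\alpha}A^\alpha\,\Theta B\la\Theta^{2\mu}.
\end{equation}

\emph{Step 4: decomposition of $U$.} We write $U$ as a sum of $\log^{O(1)}K$ step waves $U_j$. Each has a frequency $\lambda$ and parameters $J,\rho\ge1$ and $V$, all between $K^{-C}$ and $K^C$, such that
\begin{itemize}
\item[(a)] $U_j$ has $O(J)$ steps, each of length at most $\rho g\lambda$ and squared norm $O(V/J)$;
\item[(b)] $V\le\lambda^{-2\gamma}J^{2\sigma}$;
\item[(c)] $\|U_j\|_{L^2(E^*)}^2\la\rho^{-\nu}g\lambda V$.
\end{itemize}
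To do this, take one of the given step waves. Group together the steps of squared norm $\sim\lambda^{-2\gamma}J'^{-2/q}$, for dyadic $J'$. We stop when $J'$ exceeds the number of steps, and put all smaller steps in the last group. A group has $O(J')$ steps, and the sum of their squared norms is $O(V)$, where $V=\lambda^{-2\gamma}J'^{2\sigma}$.

For dyadic $\rho$ apply Lemma \ref{local} to each step of the group, using nested partitions. For the second component we choose $\chi$ so that the spectrum stays at angle at least $3c_0$ from that of $\phi$. Call the resulting step wave $U^{(\rho)}$. Once $\rho g\lambda\ge\Lambda$ we let $U^{(\rho)}$ be the group itself. The waves $U^{(1)}$ and $U^{(\rho)}-U^{(\rho/2)}$ add up to the group and satisfy (c). Their steps have length at most $\rho g\lambda$, and squared norms $O(V/J')$ with sum $O(V)$. Finally we group these steps by squared norm $\sim V/J$, for dyadic $J\ge J'$, as before. This gives (a) and (b).

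For each $j$, and $z\in E$, put
\[
S_j=\frac\Theta{g\lambda_j},\quad L_j=\max(J_j,S_j),\quad A_j(z)=M\|U_j\|_{L^2(z^{**})}^2,\quad w_j(z)=\frac{V_j}{L_jA_j(z)}.
\]
Suppose that $A_j(z)\sim A_j$ at $\ga\Theta M$ points of $E$, and let $w_j=V_j/(L_jA_j)$. We claim that
\begin{equation}\label{w}
w_j\ga1,\qquad\text{and}\qquad J_j\ga L_j/w_j\ \text{ if }s>\tfrac14.
\end{equation}
Summing over these points and using (a) and (c), we get $V_j/A_j\ga\max(J_j,\rho_j^\nu S_j)$. This gives the first claim. The points occupy $\ga\Theta$ slices, each within $\ell$ of a step of $U_j$. So $\Theta\la J_j\rho_jg\lambda_j$, that is, $S_j\la J_j\rho_j$. If $s>\frac14$, then \eqref{nu} now yields $J_jV_j/A_j\ga L_j^2$, which is the second claim.

\emph{Step 5: choice of the direction.} Let
\[
a=\max\Big(1,\frac{2s}{1-2s}\Big),\qquad Z_j(z)=L_jw_j(z)^a.
\]
At each $z\in E$ select one index which minimizes $Z_j(z)$, and one which maximizes $A_j(z)$. We pass to a subset $E'$ with $\ga\Theta M$ points on which these indices are constant; call them $0$ and $1$. We may also assume that $A_0(z)\sim A_0$ and $A_1(z)\sim A_1\ga A$ on $E'$, because these quantities lie between $K^{-C}$ and $K^C$. There are $O(\Theta M/m)$ clusters. So, after discarding at most half of $E'$, each cluster which meets $E'$ has $\ga m$ points in $E'$.

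Split $U_0=\sum_\omega U_{0,\omega}$ according to a grid of frequency cubes of side $1/R$. Each cube is labelled by a point $\omega$ of the spectrum in it. For $z=(k,x_z)\in E'$ put
\[
\pi_\omega(z)=\int_{|t-k|\le\ell}\int\langle(y-x_z)/R\rangle^{-2n}|U_{0,\omega}(t,y)|^2\,dy\,dt.
\]
Multiply $U_0$ by a Schwartz function which has spectrum in a ball of radius $1/R$ and is at least $1$ on the $2\ell$-neighbourhood of the cluster of $z$. By almost orthogonality we find that $\sum_\omega\pi_\omega(z)\ga mA_0/M$.

We have $\cB(z)\le\|\Delta_\omega U\|_{L^2(z^*)}^2$ for every $\omega$. Average this with the weights $\pi_\omega(z)$, and expand $U=\sum_jU_j$. We obtain an index $j=j(z)$ with
\begin{equation}\label{avg}
\frac BM\sum_\omega\pi_\omega(z)\la\sum_\omega\pi_\omega(z)\|\Delta_\omega U_j\|_{L^2(z^*)}^2.
\end{equation}
In particular $A_j(z)\ga B$. Refining $E'$ once more, we may assume that this index is constant, say $2$, and that $A_2(z)\sim A_2\ga B$. The indices $0,1,2$ need not be distinct. All three satisfy \eqref{w}, and $Z_j=L_jw_j^a$ obeys $1\la Z_0\lesssim Z_1,Z_2$.

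Now sum \eqref{avg} over $E'$. The sum of the right-hand sides is
\[
\la\sup_{|t'|\le2\ell}\sum_\omega\iiint\frac{|U_{0,\omega}(t+t',y)|^2\,|\Delta_\omega U_2(t,x)|^2}{\langle(x-y)/R\rangle^{2n}}\,dx\,dy\,dt.
\]
The times within distance $1$ of an endpoint of a step of $U_2$ contribute $O(V_0V_2/J_0)$, by (a). The other times fall into $O(J_0+J_2)$ intervals on which both factors are free waves. On each of them Lemma \ref{bil} applies, by Step 2. With $J_*=\min(J_0,J_2)$ we conclude that
\begin{equation}\label{key}
\Theta B\,\frac{mA_0}M\la R\lambda_2^{1/2}\,\frac{V_0V_2}{J_*}.
\end{equation}

\emph{Step 6: the exponents.} Since $M\gtrsim m$ and $d\alpha=\kappa<\alpha$,
\[
M^\alpha\gtrsim M^\kappa m^{\alpha-\kappa}=(MR/m)^\kappa g^{\frac{n-1}2\alpha-\kappa}.
\]
A tilde on $A,B,A_j,V_j$ will denote multiplication by $(\Theta/g)^{2\gamma}$. We bound $MR/m$ from below by \eqref{key}. The left-hand side of \eqref{goal2} is then
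\[
\la g^{1+2\gamma p+2\sigma-\frac{n-1}2\alpha}\,\Theta^{2\mu}\,X,\qquad X=\Big(\frac{L_0w_0\tilde V_2}{J_*S_2^{1/2}}\Big)^\kappa\tilde A^\alpha\tilde B^{1-\kappa}.
\]
By \eqref{e2} we need only show that $X\la1$.

By (b) we have $\tilde V_j\le S_j^{2\gamma}J_j^{2\sigma}$. Hence $\tilde V_j\le L_j^{2s}$, and $\tilde V_jS_j^{-2\sigma}\le L_j^{2\gamma}$ because $\sigma<\gamma$. Since $a(1-2s)\le1$,
\[
\tilde A\la\tilde A_1\le L_1^{2s-1}w_1^{-1}\la Z_1^{2s-1}\lesssim Z_0^{2s-1}\la1.
\]
So we may replace $\tilde A^\alpha$ by $Z_0^{(2s-1)\kappa}$. The inequality $\kappa<\min(2s,1-2s)$ gives $2\gamma<1-\frac32\kappa$ and $\frac1\kappa-1\ge a$. Using $\tilde B\la\tilde A_2=\tilde V_2/(L_2w_2)$, we get
\[
\tilde V_2S_2^{-1/2}\tilde B^{\frac1\kappa-1}\la(\tilde V_2S_2^{-2\sigma})^{\frac1\kappa}(L_2w_2)^{1-\frac1\kappa}\la L_2^{-1/2}w_2^{-a}=\frac{L_2^{1/2}}{Z_2}.
\]
Therefore
\[
X^{1/\kappa}\la\frac{L_0w_0\,Z_0^{2s-1}L_2^{1/2}}{J_*Z_2}.
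\]
Note that $L_0w_0\la Z_0$ and $L_2\la Z_2$. There are three cases.

If $s\le\frac14$, then $X^{1/\kappa}\la Z_0^{2s}Z_2^{-1/2}\la1$.

If $s>\frac14$ and $J_*=J_2$, then \eqref{w} gives
\[
X^{1/\kappa}\la\frac{Z_2^{2s-1}L_2^{1/2}}{J_2}=\frac{L_2^{2s-\frac12}w_2^{-2s}}{J_2}\la J_2^{2s-1}\le1.
\]

If $s>\frac14$ and $J_*=J_0$, then \eqref{w} gives $J_0\ge J_0^{2s-\frac12}\ga(L_0/w_0)^{2s-\frac12}$. In this range $a(\frac32-2s)\ge2s+\frac12$, so
\[
\frac{L_0w_0}{J_0}\la L_0^{\frac32-2s}w_0^{2s+\frac12}\la Z_0^{\frac32-2s}.
\]
Hence $X^{1/\kappa}\la(Z_0/Z_2)^{1/2}\lesssim1$. This proves \eqref{goal2}.
\end{proof}

We now deduce a smoothing estimate. For real $u$ and $N\ge2$ put $v_N=P_N(u+i|D|^{-1}u_t)$. Then
\[
P_Nu=\re v_N,\qquad\partial_t(e^{it|D|}v_N)=-ie^{it|D|}|D|^{-1}P_N\Box u.
\]
Define
\[
\|u\|_{\cV^\gamma}=\|P_1(u,u_t)\|_{L^\infty_tL^2_x}+\sup_{N\ge2}N^\gamma\|e^{it|D|}v_N\|_{V^q}.
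\]

\begin{proposition}\label{smooth}
There is $\eps_0>0$ such that $\|\Box^{-1}F(u)\|_{\cV^{\gamma+\delta/2}}\lesssim T^{\eps_0}\|u\|_{\cV^\gamma}^p$.
\end{proposition}

\begin{proof}
Condition \eqref{F} is preserved when $F$ is replaced by $c^{-p}F(c\,\cdot)$, so we may take $\|u\|_{\cV^\gamma}=1$. Then $F(u)$ is bounded in $L^\infty_tL^{2/p}_x$, and the frequency $K$ part of the norm is trivially $O(TK^n)$. By duality it therefore suffices to prove, for large $K$, that
\begin{equation}\label{goal3}
\Big|\iint F(u)\cdot\bar\phi\Big|\la K^{1-\gamma-\delta}
\end{equation}
for all step waves $\phi$ on $[0,T]$ with phase $|\xi|$, frequency $K$ and $[\phi]_{q'}\le1$.

Changing $u$ by $O(K^{-2n})$ in $L^\infty_tL^2_x$ does not affect \eqref{goal3}. By Lemma \ref{steps} we may thus assume that $u-P_1u$ is the real part of a sum of $O(\log^2K)$ step waves. Each of them has at most $K^C$ steps, a frequency $N\le K^C$, and $[\,\cdot\,]_q\lesssim N^{-\gamma}$. Let $v$ be the sum of those with $N>K$, and write $u=u_{\mathrm{lo}}+\re v$.

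We shall rescale either by \eqref{resc}, or by the dilation $(\tilde t,\tilde x)=K(t,x)$, for which we set $\beta=1$ and keep $h=|\xi|$. In both cases we preserve $L^2_x$ norms, and then multiply $u$ by $K^\gamma$. The time interval is then contained in $[0,\Lambda]$, where $\Lambda=K\beta^2$. A bound $\Lambda^\mu$ for the rescaled integral means a bound
\begin{equation}\label{back}
K^{-\gamma p}(K^n\beta^{n-1})^{\alpha/2}\Lambda^{\mu-1}=K^{1-\gamma-\delta}\beta^{\frac{n-1}2\alpha-1-2\gamma p-2\sigma}\le K^{1-\gamma-\delta}
\end{equation}
for the original one, by \eqref{e2}.

We first remove $u_{\mathrm{lo}}$. We have $|F(u)-F(\re v)|\lesssim|u_{\mathrm{lo}}|(|u_{\mathrm{lo}}|+|v|)^\alpha$. After the dilation,
\[
\|u_{\mathrm{lo}}\|_{L^{1/s}_tX^{r(s)}_1}+\big\||u_{\mathrm{lo}}|+|v|\big\|_{L^{1/\gamma}_tX^{r(\gamma)}_1}+\|\phi\|_{L^2_tL^{r(1/2)}_x}\la1.
\]
This follows from \eqref{str} and \eqref{two}, since $q<1/s<1/\gamma$; for $P_1u$ we use the inequalities of Bernstein and H\"older instead. Now $\frac1{r(s)}+\frac\alpha{r(\gamma)}+\frac1{r(1/2)}\ge1$ by \eqref{e2}, and $s+\alpha\gamma+\frac12=1-\mu$. Apply H\"older's inequality on each unit cube, with $\phi$ in $L^\infty$, then over the cubes, and then in time. The rescaled contribution is $\la K^\mu$, as required.

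It remains to treat $F(\re v)$. Consider the cells $\tau$ of all dyadic sizes from a small constant down to about $K^{-1/2}$. Let $\hat\tau$ be the parent of $\tau$, which is the whole sphere for the first generation. Then $\tau^*\subset\hat\tau^*$, and by telescoping
\[
\iint F(\re v)\bar\phi=\sum_\tau\iint\big(F(\re v_{\hat\tau^*})-F(\re v_{\tau^*})\big)\bar\phi_\tau+\sum_{\tau\text{ last}}\iint F(\re v_{\tau^*})\bar\phi_\tau.
\]
For a cell of size $\beta$ we rotate and apply \eqref{resc}; in the first generation we use the dilation. The directions of $v_{\hat\tau^*}-v_{\tau^*}$ are at distance at least $\beta$ from $\tau$. So Proposition \ref{trans} applies to the terms of the first sum, with $U'=v_{\tau^*}$ and $U''=v_{\hat\tau^*}-v_{\tau^*}$. It applies to the terms of the second sum because there $\Lambda\sim1$.

By \eqref{back}, the terms indexed by $\tau$ are $\la K^{1-\gamma-\delta}c_\tau^p[\phi_\tau]_{q'}$. Here $c_\tau$ is the largest value of $N^\gamma[v'_{\hat\tau^*}]_q$ as $v'$ runs over the step waves in $v$. Within one generation, bounded overlap and Minkowski's inequality give
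\[
\sum_\tau c_\tau^q\la1,\qquad\sum_\tau[\phi_\tau]_{q'}^2\le1,
\]
since $q'\le2\le q$. As $2p\ge q$, Cauchy--Schwarz gives $\sum_\tau c_\tau^p[\phi_\tau]_{q'}\la1$. There are $O(\log K)$ generations, and \eqref{goal3} follows.
\end{proof}

\section{Proof of main theorem}

We prove the positive half of Theorem \ref{main}. Let the data have norm at most $M$, and let $\lin$ be the free solution. Clearly $\|\lin\|_{\cV^\gamma}\lesssim M$. We also have $\|\lin\|_Y\lesssim M$. Indeed, in $L^{1/\gamma}_tX^r_K$ the frequencies $N\ge K^2$ contribute $O(K^{-2\gamma}M)$ by the energy estimate. Each dyadic $N$ between $K$ and $K^2$ contributes $O(K^{-2\gamma}M)$ by \eqref{two}. The frequencies $N\le K$ are reduced to the scale $K=N$ by \eqref{bern}.

We apply Proposition \ref{size} with $f$ a multiple of
\[
\frac{|u|+|u'|}{\|u\|_Y+\|u'\|_Y}+\frac{|u-u'|}{\|u-u'\|_Y}.
\]
By \eqref{F} this gives
\begin{equation}\label{lip}
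\|\Box^{-1}(F(u)-F(u'))\|_Y\lesssim T^\mu(\|u\|_Y+\|u'\|_Y)^\alpha\|u-u'\|_Y.
\end{equation}
By \eqref{triv} and the energy estimate, the same right-hand side bounds this difference in $C(H^{-n})\cap C^1(H^{-n-1})$.

Let $T$ be small depending on $M$. By \eqref{lip} and Proposition \ref{smooth}, the map $u\mapsto\lin+\Box^{-1}F(u)$ preserves the set where $\|u\|_Y+\|u\|_{\cV^\gamma}\le CM$, and it is a contraction there for the norm of $Y$. So the Picard iterates converge in $Y$ to a solution $u$. Their non-linear parts converge in $C(H^{-n})$, and are bounded in $C(H^{\gamma+\delta/4})$ by Proposition \ref{smooth}. By interpolation they converge in $C(H^\gamma)$. The time derivatives converge in $C(H^{\gamma-1})$ for the same reason.

For two sets of data of norm at most $M$, \eqref{lip} shows that the solutions differ in $Y$ by at most a constant times the difference of the data. The same interpolation shows that the solution map into $C(H^\gamma)\cap C^1(H^{\gamma-1})$ is H\"older continuous on this ball. Finally, two solutions in $C(H^\gamma)\cap Y$ with the same data both satisfy Duhamel's formula. They coincide, by \eqref{lip} on successive short intervals. \qed

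\section{Counterexamples}

We now prove Theorem \ref{ill}. Its hypotheses say that $\gamma<s_0\le\frac{1-\alpha}2$, so $p<2$. Let $u=(z,w)$, where $z=(z_0,\dots,z_4)\in\mathbf C^5$ and $w\in\mathbf C$. We consider the system
\begin{equation}\label{sys}
\Box z=0,\qquad\Box w=\Phi(z),\qquad\Phi(z)=|z|^\alpha\,\frac{|z_4|\,z_1z_2\bar z_3^2}{(|z_1|^2+\dots+|z_4|^2)^2}.
\end{equation}
The fraction is Lipschitz and homogeneous of degree one, so \eqref{F} holds.

Fix a Schwartz function $a\ge0$ with compact spectrum, dilated so that $|\widehat{a^p}|\gtrsim1$ on the unit ball. For $K^{-1}\le\theta\le K^{-1/2}$ put
\[
N=K/\theta^2,\qquad\cD=\operatorname{diag}(K,\theta^{-1},K,\dots,K),
\]
\[
\omega_0=\omega_4=K^2e_1,\qquad\omega_1=N(e_1+\theta e_2),\qquad\omega_2=N(e_1-\theta e_2),\qquad\omega_3=Ne_1.
\]
For $\eps>0$ let $A_0=\eps K^{-2\gamma}(\det\cD)^{1/2}$ and $A_1=\dots=A_4=\eps N^{-\gamma}(\det\cD)^{1/2}\le A_0$. The free waves
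\[
z_j=A_je^{-it|D|}\big(e^{i\omega_j\cdot x}a(\cD x)\big)
\]
have data of size $O(\eps)$ in $H^\gamma\times H^{\gamma-1}$. The next lemma makes \eqref{emit} rigorous.

\begin{lemma}\label{beam}
There is $t_0>0$ such that, for $0<t\le t_0$ and $K$ large depending on $t$,
\[
\|\Box^{-1}\Phi(z)(t)\|_{H^\gamma}\gtrsim t\eps^pK^{s_0-\gamma}(K^2/N)^\gamma(K\theta)^{-\alpha/2}.
\]
\end{lemma}

\begin{proof}
We have $z_j=A_je^{i(\omega_j\cdot x-|\omega_j|t)}a_j(t,\cD(x-te_1))$, where
\[
\hat a_j(t,\eta)=e^{-it\varphi_j(\eta)}\hat a(\eta),\qquad\varphi_j(\eta)=|\omega_j+\cD\eta|-|\omega_j|-K\eta_1.
\]
Here $\varphi_j(0)=0$, and $\nabla\varphi_j(0)=\cD(\omega_j/|\omega_j|-e_1)=O(1)$ because $K\theta^2\le1$. The higher derivatives are bounded on the spectrum of $a$, because $|\omega_j|\ge K^2$. Hence $a_j(t)=a+O(t)$ in Schwartz space.

Since $\omega_1+\omega_2=2\omega_3$, the spatial oscillations cancel in $\Phi(z)$. What remains is the factor $e^{-i\Omega t}$, where
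\[
\Omega=|\omega_1|+|\omega_2|-2|\omega_3|=K(1+O(\theta^2)).
\]
Let $b=\max_j|a_j-a|$. Considering the cases $b\le a/2$ and $b>a/2$ separately, we see that
\[
\Phi(A_0a_0,\dots,A_4a_4)=A_0^\alpha A_1\big(ca^p+O((a+b)^\alpha b)\big),
\]
where $c\sim1$ is a constant. The error term is $O(t)$ in $L^1$. Therefore
\[
\widehat{\Phi(z)}(t,\xi)=\frac{A_0^\alpha A_1}{\det\cD}\,e^{-it(\Omega+\xi_1)}\big(c\,\widehat{a^p}(\cD^{-1}\xi)+O(t)\big).
\]
Consider the set of $\xi$ such that
\[
|\xi_2|\le c'/\theta,\qquad|\xi_3|,\dots,|\xi_n|\le c'K,\qquad\big||\xi|-\xi_1-\Omega\big|\le1,
\]
with $c'$ small. It has measure $\sim K^{-1}\det\cD$. On it $\xi_1$ is close to $-K/2$, $|\cD^{-1}\xi|\le1$, and $|\xi|\sim|\xi|+\xi_1+\Omega\sim K$.

Insert the formula for $\widehat{\Phi(z)}$ in Duhamel's formula, and write the sine as a difference of two exponentials. For one of them the time integral is $t+O(t^2)$, and for the other it is $O(1/K)$. The error term contributes $O(t^2)$. So on our set the Fourier transform of $\Box^{-1}\Phi(z)(t)$ has modulus $\gtrsim tK^{-1}A_0^\alpha A_1/\det\cD$. Thus the norm is $\gtrsim tK^{\gamma-3/2}A_0^\alpha A_1(\det\cD)^{-1/2}$, which is the claim.
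\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
For (ii) take $\theta=1/K$, with zero data for $w$. Replacing $z_4$ by zero changes the data by $O(\eps K^{-\gamma})$, and makes $w$ vanish. By Lemma \ref{beam} the Lipschitz constant is $\gtrsim t\eps^\alpha K^{s_0-\gamma}$, which tends to infinity with $K$.

For (i), we have $s_0>2\gamma$ or $s_0>\gamma+\frac\alpha4$. Take $\theta=K^{-1}$ or $\theta=K^{-1/2}$ respectively. The lower bound in Lemma \ref{beam} is then $t\eps^pK^{s_0-2\gamma}$ or $t\eps^pK^{s_0-\gamma-\alpha/4}$, and it tends to infinity.

Fix a rational $t\in(0,t_0)$. For arbitrary data let $z$ be the free wave in \eqref{sys}, and put $\mathcal I_t=\|\Box^{-1}\Phi(z)(t)\|_{H^\gamma}\in[0,\infty]$. The source $\Phi(z)\in C(L^{2/p})$ depends continuously on the data. So $\mathcal I_t$ is lower semicontinuous, and the sets $\{\mathcal I_t>L\}$ are open.

They are also dense. Given $z$ and $\eps$, let $z'$ be one of the waves above with $\mathcal I_t>L$, and consider $z+z'(\cdot-x_0)$. As $|x_0|\to\infty$ we have $\Phi(z(\cdot+x_0)+z')\to\Phi(z')$ in $L^1_{\mathrm{loc}}$. By finite speed of propagation the Duhamel terms at time $t$ converge as distributions. Hence $\mathcal I_t>L$ for $z+z'(\cdot-x_0)$ when $|x_0|$ is large.

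By Baire's theorem, a residual set of data has $\mathcal I_t=\infty$ for every rational $t\in(0,t_0)$. In a weak solution of \eqref{sys} in $C([0,T];H^\gamma)$, the component $z$ is free and $w$ is given by Duhamel's formula. This would make $\mathcal I_t$ finite for all $t\le T$, so these data have no such solution.
\end{proof}

\end{document}
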